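\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Z}{\mathbb Z}

\title{Rearrangeable networks with identical stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider networks on $k^n$ lines obtained by repeating one column of
$k\times k$ switches and one fixed wiring. We show that the least number of
stages with which such a network can realize every permutation is
$2n+O(\sqrt n)$, uniformly in $k$. The previous bound, given by the
shuffle-exchange network, was $3n-O(1)$. The wiring can be chosen to agree with
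the perfect shuffle on all but a vanishing fraction of the lines.
\end{abstract}

\section{Introduction}

A classical problem of switching theory asks how often data must pass through a
single fixed stage of switches before every permutation can be produced. Let $V$
be a set of $N=k^n$ \emph{lines}, where $k,n\ge 2$. For a partition $\mathcal A$
of a set, write $G(\mathcal A)$ for the group of permutations that map each block
of $\mathcal A$ to itself. A stage consists of a partition $\mathcal S$ of $V$
into blocks of size $k$, called \emph{switches}, and a permutation $g$ of $V$,
called the \emph{wiring}. The switches can be set anew at each stage, but the
wiring never changes. Composing from right to left, $d$ stages realize the
permutations in $(gG(\mathcal S))^d$. The network is \emph{rearrangeable} if this
set is $\Sym(V)$, and it then remains so when stages are added. Set
\[
R(g)=\min\{d:(gG(\mathcal S))^d=\Sym(V)\},\qquad r(k,n)=\min_g R(g).
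\]
Any two pairs $(V,\mathcal S)$ are isomorphic, so $r(k,n)$ depends only on $k$
and $n$.

The standard example is the shuffle-exchange network \cite{St}. Here $V=A^n$ with
$A=\{0,\ldots,k-1\}$, a switch consists of the words that agree except in their
first letter, and the wiring is the perfect shuffle
\[
\sigma(x_1x_2\cdots x_n)=x_2\cdots x_nx_1 .
\]

When different stages may have different wirings, $2n-1$ stages suffice
\cite{Be65}. The shuffle-exchange conjecture, which goes back to Bene\v s
\cite{Be75}, asserts that $R(\sigma)=2n-1$, so that nothing is lost by making the
stages identical. For $k=2$, the bound $3n$ of Parker \cite{Pa} was lowered to
$3n-1$ in \cite{WF} and to $3n-4$, $n\ge3$, in \cite{VR,LT}. The solution of the
case $n=4$ in \cite{DS} gives $3n-5$ for $n\ge4$. For general $k$, the known bound
is
\begin{equation}\label{old}
R(\sigma)\le 3n-3 .
\end{equation}
Chojecki \cite{Ch} recently showed that $R(\sigma)=6$ when $n=3$ and $k\ge3$,
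which refutes the conjecture in that case, and asked whether (\ref{old}) is an
equality for all $k\ge 3$. See \cite{Ch} for (\ref{old}) and for further
references. To our knowledge, the leading constant $3$ has not been improved for
any wiring.

This paper determines the optimal constant. We prove that, for all $k,n\ge2$,
\[
2n-1\le r(k,n)\le 2n+43\sqrt n
\]
(Corollary \ref{cor-main}). We also show that $2n+O(\sqrt n)$ stages suffice for
a wiring that differs from $\sigma$ on a fraction $O(n^{-1/2})$ of the lines
(Theorem \ref{th-pert}). Thus the shuffle-exchange conjecture holds
asymptotically for a small perturbation of the shuffle. We do not improve the
bounds on $R(\sigma)$ itself.

The only routing tool we need is the theorem of Slepian and Duguid; see
\cite{Be65}. We recall its short proof.

\begin{theo}\label{th-SD}
Let $\mathcal A$ and $\mathcal B$ be partitions of a finite set that both refine
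a partition $\mathcal C$. Assume that, inside each block of $\mathcal C$, every
block of $\mathcal A$ meets every block of $\mathcal B$ in exactly one point.
Then
\[
G(\mathcal C)=G(\mathcal A)G(\mathcal B)G(\mathcal A).
\]
\end{theo}

\begin{proof}
We may assume that $\mathcal C$ has one block. Given a permutation $\pi$, form a
bipartite multigraph on two copies of $\mathcal A$, with an edge from the block
of $v$ to the block of $\pi(v)$ for each point $v$. It is regular of degree
$|\mathcal B|$. By K\"onig's theorem \cite{Ko}, it has a proper edge coloring by
the blocks of $\mathcal B$. Move each $v$, within its $\mathcal A$-block, to the
$\mathcal B$-block given by its color. Then move it, within that block, to the
$\mathcal A$-block of $\pi(v)$, and finally to $\pi(v)$. Since the coloring is
proper, each of the three moves is a permutation.
\end{proof}

Let $H_i$ be the group of permutations of $A^m$ that alter only the $i$th letter
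of each word. Repeated use of Theorem \ref{th-SD} gives the Bene\v s network: for
$j\le m$, the group of permutations that alter only the first $j$ letters is
\begin{equation}\label{benes}
H_1H_2\cdots H_{j-1}H_jH_{j-1}\cdots H_2H_1 .
\end{equation}

\section{Reach}

The lower bound is well known for the shuffle. It uses only the fact that few
lines can be reached in few stages, and so it holds for every wiring.

\begin{pro}\label{pro-low}
For any wiring $g$, we have $R(g)\ge 2n-1$.
\end{pro}

\begin{proof}
Set $F=(gG(\mathcal S))^{n-1}$, fix a line $v$, and let
\[
I=\{f^{-1}(v):f\in F\},\qquad O=\{f(v):f\in F\}.
\]
Both sets have at most $k^{n-1}\le N/2$ elements, so some permutation $\pi$
satisfies $\pi(I)\cap O=\emptyset$. On the other hand, if $f,f'\in F$, then $f'f$
maps $f^{-1}(v)\in I$ to $f'(v)\in O$. Hence $\pi\notin F^2$.
\end{proof}

\section{Wirings with a clock}\label{sec-clock}

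It is convenient to keep the lines at rest and to let the switches move. Set
\[
\mathcal S_i=g^{-i}\mathcal S,\qquad
G_{a,b}=G(\mathcal S_{b-1})\cdots G(\mathcal S_{a+1})G(\mathcal S_a).
\]
Since $G(\mathcal S_i)=g^{-i}G(\mathcal S)g^i$, induction on $d$ gives
\begin{equation}\label{frame}
(gG(\mathcal S))^d=g^dG_{0,d}.
\end{equation}
This change of frame is standard. See \cite[Section 2]{Ch} and, for Markov
kernels, \cite[Proposition 3.1]{SZ}.

\begin{defin}
A set $F$ of permutations of $V$ has \emph{cost at most $d$} if
$F\subset G_{a,a+d}$ for every $a\ge0$.
\end{defin}

The cost of a product of sets is at most the sum of their costs. By
(\ref{frame}), if $\Sym(V)$ has cost at most $d$, then $R(g)\le d$.

\begin{example}
For the perfect shuffle, the groups $G(\mathcal S_i)$ are
$H_1,\ldots,H_n,H_1,\ldots,H_n,\ldots$. The letters are always swept in the same
direction, whereas (\ref{benes}) calls for one sweep in each direction. The
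bounds of order $3n$ spend about $n$ additional stages on turning around.
\end{example}

One may try to store a clock in the name of each line and let it dictate the
direction. Conveyors of this kind are used in \cite{KLOW} to build periodic
sorting networks. Here they raise two difficulties. All the lines are occupied at
time $0$, so every value of the clock must serve equally well as a starting
point. Moreover, the clock is part of the address and must itself be permuted. We
deal with the first difficulty by offering, at regular intervals, an optional
reflection of the word. We deal with the second by switches that shift the clock
by an amount read from the word.

Fix an integer $L$ with
\begin{equation}\label{hypL}
21\le L\le n/10 .
\end{equation}
Let $c$ be the least integer such that $P=k^c\ge (L+6)^2$, and set $m=n-c-1$.
Then $c\le\lceil 2\log_2(L+6)\rceil\le L$ and $m\ge 2L$. Take
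\[
V=\Z_P\times\Z_k\times A^m,\qquad g(t,e,w)=(t+1,e,w).
\]
We call $t$ the \emph{slot}, $e$ the \emph{lane} and $w$ the \emph{word} of the
line $(t,e,w)$. The indices of the letters of $w$, and of the groups $H_i$, are
read modulo $m$. The letters $w_{L+1},\ldots,w_{L+c}$ form the \emph{register},
whose value is
\[
x(w)=\sum_{i=1}^c w_{L+i}\,k^{i-1}\in\Z_P .
\]

Since $P\ge (L+6)^2$, we can divide the cycle $\Z_P$ into intervals of length
$L+6$ or $L+7$. We call them \emph{laps}. The last four slots of each lap are the
\emph{reflection slots}. Note that any translate of a lap meets at most two laps.
The partition $\mathcal S$ consists of switches of three kinds.

\medskip\noindent
(a) \emph{Reflection switches.} Define two involutions of $A^m$ by
\[
(J_1w)_i=w_{L+1-i},\qquad (J_2w)_i=w_{1-i}.
\]
Each is a product of at most $k^m/2$ disjoint transpositions. Any family of at
most $\lfloor k/2\rfloor k^{m-1}$ disjoint pairs fits into the blocks of some
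partition of $A^m$ into sets of size $k$, and this number is at least $k^m/3$.
Hence there are four such partitions $\mathcal J_1,\ldots,\mathcal J_4$ with
\[
J_1\in G(\mathcal J_2)G(\mathcal J_1),\qquad
J_2\in G(\mathcal J_4)G(\mathcal J_3).
\]
If $t$ is the $j$th reflection slot of a lap, the sets $\{(t,e)\}\times B$, with
$e\in\Z_k$ and $B\in\mathcal J_j$, are switches.

\medskip\noindent
(b) \emph{Link switches.} Let $(\epsilon_0,\ldots,\epsilon_{k-1})$ be
$(0,1,\ldots,0,1)$ if $k$ is even and $(0,1,\ldots,0,1,2)$ if $k$ is odd, the
entries $0$ and $1$ alternating. With indices modulo $k$,
\begin{equation}\label{unit}
\epsilon_{e+1}-\epsilon_e\ \text{ is invertible in $\Z_P$ for every $e$.}
\end{equation}
For each $x\in\Z_P$ and each lap, choose a slot $t$ of that lap such that none of
$t,t+x,t+2x$ is a reflection slot. This is possible because at most
$4+8+8<L+6$ slots are excluded. Let $Z(x)$ be the set of chosen slots, one in each
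lap. For $w\in A^m$ and $t\in Z(x(w))$, the set
\begin{equation}\label{link}
\{(t+\epsilon_ex(w),e,w):e\in\Z_k\}
\end{equation}
is a switch.

\medskip\noindent
(c) \emph{Letter switches.} Fix a lane $e$, a value $x$ and a lap. The lap
contains at most two slots of $Z(x)+\epsilon_ex$. Removing these and the
reflection slots leaves at least $L$ slots. Call them $t_1,t_2,\ldots$, in the
order of the lap. For $i\le L$, group the lines $(t_i,e,w)$ with $x(w)=x$ into
switches by letting the letter $w_i$ vary. This makes sense because $w_i$ is not
in the register. For $i>L$, do the same with the letter $w_1$. These last switches
only complete the partition, and will always be set to the identity.

\medskip
Every line belongs to exactly one switch. We now bound the cost of two groups.
Let $\mathcal L$ be the partition of $V$ into the sets (\ref{link}), where now
$w\in A^m$ and $t\in\Z_P$ are both arbitrary.

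\begin{lem}\label{lem-link}
The group $G(\mathcal L)$ has cost at most $2(L+7)$.
\end{lem}

\begin{proof}
The set (\ref{link}) is a block of $\mathcal S_i$ whenever $t+i\in Z(x(w))$. Any
$2(L+7)$ consecutive slots contain a lap, so this happens at least once in any
$2(L+7)$ consecutive times. Permute each block of $\mathcal L$ as desired at its
first such time, and set all other switches to the identity.
\end{proof}

For $j\le m$, let $\mathcal W_j$ be the partition of $V$ whose blocks are obtained
by letting $w_1,\ldots,w_j$ vary. The blocks of $\mathcal W_m$ are the sets
$\{(t,e)\}\times A^m$, which we call \emph{sheets}.

\begin{lem}\label{lem-word}
If $q\ge1$ and $j\le\min\{m,qL\}$, then $G(\mathcal W_j)$ has cost at most
$(2q+1)(L+7)$.
\end{lem}

\begin{proof}
Set all link switches to the identity. Every other block of $\mathcal S_i$ lies in
a single sheet, so the sheets can be treated independently. Fix the sheet
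$\{(t,e)\}\times A^m$ and identify it with $A^m$. At time $i$, it is acted upon by
the switches of slot $t+i$ and lane $e$. During any $(2q+1)(L+7)$ consecutive
times, $t+i$ runs through $2q$ complete laps. We leave the sheet unchanged outside
these laps.

Set $B=H_L\cdots H_1$. The groups $H_1,\ldots,H_L$ preserve each set
$\{w:x(w)=x\}$. On such a set, a lap offers the letter switches for
$w_1,\ldots,w_L$ in this order, before its reflection slots. Hence one lap can
realize any element of $J_1B$, and also any element of $TB$, where $T=J_2J_1$.
Consequently, $q$ laps can realize any element of
\[
E=J_1B(TB)^{q-1}.
\]
We have $(Tw)_i=w_{i+L}$, and thus $T^{-1}H_iT=H_{i+L}$. Moving the factors $T$ to
the left yields
\[
E=JH_{qL}\cdots H_2H_1,\qquad J=J_1T^{q-1}.
\]
Now $(Jw)_i=w_{qL+1-i}$. So $J$ is an involution, and $JH_iJ=H_{qL+1-i}$. It
follows that $2q$ laps can realize any element of
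\[
E^2=H_1H_2\cdots H_{qL}\,H_{qL}\cdots H_2H_1 .
\]
As each factor contains the identity, this set contains (\ref{benes}).
\end{proof}

\begin{theo}\label{th-clock}
Under {\rm(\ref{hypL})}, the network described above satisfies
\[
R(g)\le 2n+\frac{14n}{L}+28L .
\]
\end{theo}

\begin{proof}
Let $\mathcal E$ be the partition of $V$ into lanes. Each block of $\mathcal L$
meets each lane once, so Theorem \ref{th-SD} gives
\begin{equation}\label{step1}
\Sym(V)=G(\mathcal L)G(\mathcal E)G(\mathcal L).
\end{equation}
Let $\mathcal X$ be the partition whose blocks are obtained by letting the
register vary, and define $\gamma\in G(\mathcal L)$ by
\[
\gamma(t,e,w)=\bigl(t+(\epsilon_{e+1}-\epsilon_e)x(w),\,e+1,\,w\bigr).
\]
On a block of $\mathcal X$, the slot and the lane are constant, and $x(w)$ takes
each value in $\Z_P$ once. By (\ref{unit}), the image of this block under $\gamma$
lies in one lane and meets each sheet of that lane once. A second application of
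Theorem \ref{th-SD} gives
\begin{equation}\label{step2}
G(\mathcal E)=G(\gamma\mathcal X)\,G(\mathcal W_m)\,G(\gamma\mathcal X).
\end{equation}
We have $G(\gamma\mathcal X)=\gamma G(\mathcal X)\gamma^{-1}$, and
$G(\mathcal X)\subset G(\mathcal W_{2L})$ because $c\le L$. Together,
(\ref{step1}) and (\ref{step2}) show that
\[
\Sym(V)=G(\mathcal L)\,G(\mathcal W_{2L})\,G(\mathcal L)\,G(\mathcal W_m)\,
G(\mathcal L)\,G(\mathcal W_{2L})\,G(\mathcal L).
\]
Apply Lemma \ref{lem-link}, and Lemma \ref{lem-word} with $q=2$ and with
$q=\lceil m/L\rceil$. The cost of $\Sym(V)$ is at most
\[
\bigl(4\cdot2+2\cdot5+2\lceil m/L\rceil+1\bigr)(L+7)
\le\Bigl(\frac{2n}{L}+21\Bigr)(L+7)=2n+\frac{14n}{L}+21L+147 .
\]
Finally, $147\le 7L$.
\end{proof}

\begin{cor}\label{cor-main}
For all $k,n\ge2$,
\[
2n-1\le r(k,n)\le 2n+43\sqrt n .
\]
\end{cor}

\begin{proof}
The lower bound is Proposition \ref{pro-low}. If $n<441$, the upper bound follows
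from (\ref{old}). Otherwise, $L=\lfloor\sqrt n\rfloor$ satisfies (\ref{hypL}) and
$\sqrt n\le\frac{22}{21}L$. Thus $14n/L\le15\sqrt n$, and Theorem \ref{th-clock}
applies.
\end{proof}

\begin{rem}
The proof is constructive. The switch settings for a given permutation are
obtained from edge colorings of regular bipartite multigraphs, and can be computed
in time polynomial in $N$. We have not optimized the constants, and the bound
improves on (\ref{old}) only for large $n$.
\end{rem}

\section{Perturbations of the perfect shuffle}

We now show that, after relabeling, the wiring of Section \ref{sec-clock} almost
coincides with $\sigma$. The reason is that both are assembled from long
butterflies, and differ only in the way these are joined.

The \emph{digraph} $D(g)$ of a wiring has the switches as vertices. It has one arc
for each line $v$, going from the switch of $v$ to the switch of $g(v)$. Loops and
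multiple arcs are allowed, and all in-degrees and out-degrees equal $k$. In
particular, $D(\sigma)$ is the de Bruijn digraph. Its vertex set is $A^{n-1}$, and
it has one arc from $z_1\cdots z_{n-1}$ to $z_2\cdots z_n$ for each $z\in A^n$.

\begin{lem}\label{lem-iso}
Assume that, under some bijection between their vertex sets, $D(g)$ and
$D(\sigma)$ have $N-\delta$ arcs in common. Then there is a wiring $g'$ of $A^n$
that differs from $\sigma$ on at most $\delta$ lines and satisfies $R(g')=R(g)$.
\end{lem}

\begin{proof}
By relabeling the lines, we may assume that $g$ acts on $A^n$, with the same
switches $\mathcal S$ as $\sigma$, and that the bijection is the identity. Let $U$
be the set of lines that represent the common arcs in $D(\sigma)$, and set
$g'=\sigma$ on $U$. Give each remaining arc of $D(g)$ a line $v\notin U$ in its
initial switch and a line $v'\notin\sigma(U)$ in its terminal switch. Since all
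degrees equal $k$, this can be done so that each such $v$ and each such $v'$ is
used once. Setting $g'(v)=v'$ gives a wiring with $D(g')=D(g)$.

There is then an $s\in G(\mathcal S)$ such that $g'(v)$ and $gs(v)$ lie in the same
switch for every $v$. That is, $g'=s'gs$ with $s'\in G(\mathcal S)$. Hence
$(g'G(\mathcal S))^d=s'(gG(\mathcal S))^d$ for all $d\ge1$.
\end{proof}

The \emph{butterfly of height $a$} has vertices $(i,u)$, where $1\le i\le a$ is the
\emph{level} and $u\in A^{a-1}$. For $i<a$, it has an arc from $(i,u)$ to
$(i+1,u')$ whenever $u$ and $u'$ agree outside position $i$. Deleting the arcs
between levels $i$ and $i+1$ leaves a disjoint union of butterflies of heights $i$
and $a-i$. We keep $L$ as in (\ref{hypL}).

\begin{defin}
A \emph{cover} of $D(g)$ is a spanning subgraph that is a disjoint union of
butterflies of heights at most $L$. Its \emph{defect} is the number of arcs of
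$D(g)$ that it omits.
\end{defin}

\begin{lem}\label{lem-match}
Assume that $D(g)$ and $D(\sigma)$ have covers of defects $\delta_1$ and
$\delta_2$. Then, under some bijection between their vertex sets, they have at
least $N-\delta_1-\delta_2-L^2k^L$ arcs in common.
\end{lem}

\begin{proof}
Call a disjoint union of $k^{L-a}$ butterflies of height $a$ a \emph{slab}. Each
level of a slab has $k^{L-1}$ vertices, and consecutive levels are joined by $k^L$
arcs. Slabs of equal height are isomorphic, and cutting a slab between two levels
produces two slabs.

In each cover, group the butterflies of equal height into as many slabs as
possible. Fewer than $L^2k^{L-1}$ vertices are left over, so the slabs have at
least $N/k^L-L^2$ levels in total. The $k^L$ arcs entering the first level of a
slab are omitted by the cover. Hence the two covers yield at most $\delta_1/k^L$
and $\delta_2/k^L$ slabs.

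For each cover, list the levels slab after slab, and truncate the longer list to
the length of the shorter one. Cut both lists at every place where either of them
passes to a new slab. This gives two isomorphic unions of at most
$(\delta_1+\delta_2)/k^L$ slabs. Each has at least
\[
k^L\Bigl(\frac{N}{k^L}-L^2-\frac{\delta_1+\delta_2}{k^L}\Bigr)
\]
arcs. Extend the isomorphism arbitrarily to the remaining vertices.
\end{proof}

\begin{lem}\label{lem-cov1}
For the wiring $g$ of Section {\rm\ref{sec-clock}}, the digraph $D(g)$ has a cover
of defect at most $10N/L$.
\end{lem}

\begin{proof}
Fix a lap, a lane $e$ and the letters $w_{L+1},\ldots,w_m$. This determines the
slots $t_1,\ldots,t_L$ of (c). Label the switch of $(t_i,e,w)$ by
\[
(i,\ w_1\cdots w_{i-1}w_{i+1}\cdots w_L).
\]
If $t_{i+1}=t_i+1$, the arcs from level $i$ to level $i+1$ are exactly those of
the butterfly of height $L$. This fails for at most two values of $i<L$, because
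only link switches can occur in between. Keep these arcs, and regard every other
switch as a butterfly of height $1$. We obtain a cover.

For given $e$ and $w$, each lap contributes at most $L+7$ arcs, of which at least
$L-3$ are kept. As there are at most $P/L$ laps, the defect is at most $10N/L$.
\end{proof}

Cutting the de Bruijn digraph into pieces with few arcs between them is a familiar
problem; see \cite{CDMP}. To obtain pieces that are butterflies, we place the cuts
by looking only at the middle of each word. We use the minimal subword rule of
\cite{SWA}.

\begin{lem}\label{lem-cov2}
The digraph $D(\sigma)$ has a cover of defect at most $3N/L$.
\end{lem}

\begin{proof}
Set $b=\lfloor n/3\rfloor$, so that $b\ge3L$ and $L+2b\le n-L$. Fix a total order
on $A^b$. For a vertex $u$, consider the subwords $u_j\cdots u_{j+b-1}$ with
$L<j\le L+b$. Let $\mu(u)$ be the first index $j$ at which the smallest of them
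occurs. Say that the arc $z\in A^n$, from $u$ to $u'$, is \emph{cut} if
\[
\mu(u')\ne\mu(u)-1\qquad\text{or}\qquad \mu(u)\equiv0\pmod L .
\]
The following two properties are immediate.
\begin{itemize}
\item[(i)] Whether $z$ is cut depends only on $z_{L+1},\ldots,z_{n-L}$.
\item[(ii)] Every walk with $L$ arcs contains a cut arc.
\end{itemize}

To count the cut arcs, choose $z$ and the order independently and uniformly at
random. Two subwords of length $b$ with different starting points are equal with
probability $k^{-b}$. Hence the $b+1$ subwords of $z$ starting at
$L+1,\ldots,L+b+1$ are distinct, except with probability at most
$b^2k^{-b}\le1/b$. Suppose that they are distinct. Their relative order is then
uniform. We have $\mu(u')=\mu(u)-1$ unless the smallest is the first or the last
one, and $\mu(u)$ is uniform on $b$ consecutive integers. So $z$ is cut with
probability at most
\[
\frac1b+\frac{2}{b+1}+\Bigl(\frac1L+\frac1b\Bigr)\le\frac3L .
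\]
Fix an order for which at most $3N/L$ arcs are cut.

It remains to show that the uncut arcs form a cover. Through a given vertex, take
an uncut walk that cannot be extended at either end. By (ii), it exists and has
$a\le L$ vertices. It spells a word of length $n+a-2$. Let $y$ be the subword
obtained by removing $a-1$ letters at each end. For $1\le i\le a$, let $Y_i$ be the
set of all vertices of the form
\begin{equation}\label{level}
p_i\cdots p_{a-1}\,y\,p'_1\cdots p'_{i-1},\qquad p,p'\in A^{a-1}.
\end{equation}
An arc that enters or leaves such a vertex is a word made of $y$ and of at most
$L$ further letters on each side. By (i), either all arcs entering $Y_i$ are cut or
none is, and the same holds for the arcs leaving $Y_i$. Our walk shows that the cut
ones are exactly those entering $Y_1$ and those leaving $Y_a$.

For $i<a$, every arc leaving $Y_i$ ends in $Y_{i+1}$, and every arc entering
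$Y_{i+1}$ starts in $Y_i$. Thus no uncut arc joins $Y_1\cup\cdots\cup Y_a$ to its
complement. The sets $Y_i$ are disjoint, because the longest uncut walk ending at a
vertex of $Y_i$ has $i-1$ arcs. Labeling (\ref{level}) by
$(i,p'_1\cdots p'_{i-1}p_i\cdots p_{a-1})$ identifies their union with the
butterfly of height $a$. Since a butterfly is connected, this union is the
component of the given vertex.
\end{proof}

\begin{theo}\label{th-pert}
Let $k\ge2$ and let $L$ be an integer with $21\le L\le n/10$. There is a wiring
$g$ of $A^n$, with the switches of the shuffle-exchange network, such that
\[
\#\{v\in A^n:g(v)\ne\sigma(v)\}\le\frac{14k^n}{L}
\qquad\text{and}\qquad
R(g)\le 2n+\frac{14n}{L}+28L .
\]
\end{theo}

\begin{proof}
Since $L^3k^L\le k^{4L}\le N$, we have $L^2k^L\le N/L$. By Lemmas
\ref{lem-match}--\ref{lem-cov2}, the digraph of the wiring of Section
\ref{sec-clock} can be made to share at least $N-14N/L$ arcs with $D(\sigma)$. Now
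use Lemma \ref{lem-iso} and Theorem \ref{th-clock}.
\end{proof}

\begin{example}
Taking $L=\lfloor\sqrt n\rfloor$, with $n\ge441$, we get a rearrangeable network
with at most $2n+43\sqrt n$ stages by changing a fraction at most $15/\sqrt n$ of
the shuffle. At the other extreme, fix $\eta\in(0,1)$ and take
$L=\lfloor\eta n/29\rfloor$. For large $n$, at most $(2+\eta)n$ stages are needed,
and a fraction $O(1/(\eta n))$ of the shuffle is changed. On average, a path through
this network meets only $O(1/\eta)$ altered wires.
\end{example}

\begin{rem}
We do not know whether $R(\sigma)=(2+o(1))n$. Theorem \ref{th-pert} shows that a
lower bound $R(\sigma)\ge(2+\eta)n$, if true, would not survive a change in a
fraction $O_\eta(1/n)$ of the wires. We also do not know the true order of
$r(k,n)-(2n-1)$. In our construction, the term $\sqrt n$ balances the
$O(n/L)$ stages spent at reflection and link switches against the $O(L)$ stages
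spent waiting for them.
\end{rem}

\end{document}
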